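\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Ramsey Multiplicity Bounds Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Parczyk, Pokutta, Spiegel, and Szab\'o that the Ramsey multiplicity of $K_4$ is at most $4551721\cdot 2^{-24}\cdot 3^{-2}$, and in fact obtain the slightly smaller bound $(5/12)^4$. The construction joins three copies of a strongly regular graph and deletes each edge inside a copy with probability $1/9$. Its analysis uses only the order of that graph and three neighborhood counts, and is carried out entirely by hand. With a different probability, the same construction also gives their upper bound for $K_5$.
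\end{abstract}

\section{Introduction}\label{sec:introduction}

Many of the best constructions in Extremal Combinatorics are now found by computer search, and a computer is often needed a second time to confirm that they work. One would like to replace such constructions by ones that a reader can both remember and verify. Here we do so for a question of Erd\H{o}s on the number of cliques and independent sets in a graph.

\subsection{The Ramsey multiplicity problem}

Call a set of vertices \emph{homogeneous} if it is a clique or an independent set. Write $k_t(n)$ for the least number of homogeneous $t$-subsets in a graph of order $n$. By averaging, $k_t(n)/\binom nt$ is non-decreasing in $n$, and the \emph{Ramsey multiplicity} of $K_t$ is
\[
c_t=\lim_{n\to\infty} k_t(n)\Big/\binom nt .
\]
The uniform random graph shows that $c_t\le 2^{1-\binom t2}$. This is tight for $t=3$ by a result of Goodman~\cite{Goodman}, and Erd\H{o}s~\cite{Erdos} expected it to be tight in general. Thomason~\cite{Thomason89} showed that it is not tight for any $t\ge4$, and none of these constants has been determined since.

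For $t=4$, further work of Thomason~\cite{Thomason97} and of Even-Zohar and Linial~\cite{EL} led to $c_4<0.030285$, while Grzesik, Lee, Lidick\'y, and Volec~\cite{GLLV} proved $c_4>0.0296$. Parczyk, Pokutta, Spiegel, and Szab\'o~\cite[Theorem~1.1]{PPSS} then established
\begin{equation}\label{eq:ppss}
c_4\le 4551721\cdot 2^{-24}\cdot 3^{-2}=0.0301448\ldots
\end{equation}
Our main purpose is to give a simple proof of~\eqref{eq:ppss}, in the following slightly stronger form.

\begin{theorem}\label{thm:four}
We have
\[
c_4<(5/12)^4<0.030141<4551721\cdot 2^{-24}\cdot 3^{-2}.
\]
\end{theorem}

The original proof is a computer count of the homogeneous sets in the blow-ups of a Cayley graph on $768$ vertices, whose generating set came from a heuristic search. The simplest earlier proof known to us is due to Even-Zohar and Feinstein~\cite{EF}, and it is our starting point. They discovered that this Cayley graph is close to a blow-up of a product graph on $192$ vertices. By randomly deleting the edges that belong to $13$ particular generators of the product, with two different probabilities, they obtained $c_4<0.030139$. The generators were again located by a search, and they verify their main bound with a program.

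Their bound is stronger than Theorem~\ref{thm:four}, and our contribution is the proof. We observe that~\eqref{eq:ppss} requires no choice of generators at all. The product consists of three layers, and it suffices to delete \emph{every} edge inside a layer with one and the same probability. The count then depends only on the $4$-vertex statistics of a single strongly regular graph, and these follow from its number of $4$-cliques by ten subtractions.

Parczyk et al.~\cite[Theorem~1.2]{PPSS} used a second Cayley graph to show $c_5\le 2320651\cdot2^{-24}\cdot3^{-4}$, which was improved to $c_5<0.001652$ in~\cite{EF}. We recover the former bound by changing the deletion probability.

\begin{theorem}\label{thm:five}
We have
\[
c_5<36221\cdot 2^{-18}\cdot 3^{-4}<0.001706<2320651\cdot2^{-24}\cdot3^{-4}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:four} uses no outside result, and that of Theorem~\ref{thm:five} uses only the classification of quadratic forms in four variables over $\FF_2$. We do not address the lower bounds and stability results that~\cite{PPSS} obtains through flag algebras.

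\medskip

\noindent\textbf{Outline.} Section~\ref{sec:construction} describes the construction. We prove Theorem~\ref{thm:four} in Section~\ref{sec:four} and extend the argument to Theorem~\ref{thm:five} in Section~\ref{sec:five}. Section~\ref{sec:remarks} contains some closing remarks.

\section{The construction}\label{sec:construction}

\paragraph{Previous constructions.}
Graphs defined by quadratic forms over $\FF_2$ were brought to this problem by Thomason~\cite{Thomason89}. The graph $C$ below is one of them, namely the XOR product $M_4^{\otimes3}$ of three perfect matchings on four vertices. Without deletions, our construction is a blow-up of $K_3\otimes M_4^{\otimes 3}$, which Thomason~\cite{Thomason97} used to bound $c_5$. Randomly perturbing a blow-up is already suggested at the end of that paper. The insight that this particular product becomes good for $c_4$ after random deletions inside its layers is due to Even-Zohar and Feinstein~\cite[Sections~3 and~4]{EF}.

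\paragraph{Construction in Theorems~\ref{thm:four} and~\ref{thm:five}.}
Write $[n]=\{1,\dots,n\}$. Let $V$ be the group of even subsets of $[8]$ under symmetric difference, where every set is identified with its complement. Its $64$ elements are $0=\emptyset$, the $28$ pairs, and $35$ classes of $4$-sets. Let $C$ be the graph on $V$ in which $x$ and $y$ are adjacent if $x+y$ is a pair. In particular, no vertex is adjacent to itself.

\begin{lemma}\label{lem:core}
In $C$, every vertex has $28$ neighbors, any two distinct vertices have $12$ common neighbors, and the vertices of any triangle have $6$ common neighbors.
\end{lemma}

\begin{proof}
Translations of $V$ and permutations of $[8]$ are automorphisms, so we may assume that one of the given vertices is $0$. Its neighbors are the $28$ pairs. A pair is adjacent to $\{1,2\}$ exactly if it meets this set in one element, and it is adjacent to $\{1,2,3,4\}$ exactly if it lies inside this set or inside its complement. There are $12$ such pairs in either case. The common neighbors of $0$, $\{1,2\}$, and $\{1,3\}$ are $\{2,3\}$ and $\{1,4\},\dots,\{1,8\}$.
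\end{proof}

\begin{definition}\label{def:random}
For $p\in[0,1]$, the random graph $R_n(p)$ on $[n]$ is obtained as follows. Give each vertex $i$ a \emph{label} $x_i\in V$ and one of three \emph{layers}, all uniformly and independently.
\begin{itemize}\setlength\itemsep{0em}
\item[(i)] Join two vertices in different layers if their labels are not adjacent in $C$.
\item[(ii)] Join two vertices in the same layer if their labels are adjacent in $C$.
\item[(iii)] Delete each edge created in (ii) independently with probability $p$.
\end{itemize}
\end{definition}

To decide whether $[t]$ is homogeneous, we use two independent random graphs on $[t]$. The graph $L$ consists of the pairs lying in a common layer, and the graph $X$ consists of the pairs whose labels are adjacent in $C$. For a graph $H$ on $[t]$ put $\pi(H)=\PP(X=H)$. This depends only on the isomorphism type of $H$.

\begin{lemma}\label{lem:expectation}
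For all $t\ge2$ and $p\in[0,1]$ we have $c_t\le m_t(p)$, where
\begin{equation}\label{eq:m}
m_t(p)=\EE_L\Big[\,\pi(L)\,(1-p)^{e(L)}+\sum_{F\subseteq E(L)}\pi(\overline L+F)\,p^{|F|}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The set $[t]$ is a clique of $R_n(p)$ exactly if $X=L$ and no edge of $L$ is deleted. It is independent exactly if $X=\overline L+F$ for some $F\subseteq E(L)$ and all edges of $F$ are deleted. The expected number of homogeneous $t$-subsets is therefore $m_t(p)\binom nt$, and so $k_t(n)\le m_t(p)\binom nt$ for all $n\ge t$.
\end{proof}

\section{Counting homogeneous subsets}\label{sec:counting}

\subsection{Subsets of size four -- Theorem~\ref{thm:four}}\label{sec:four}

For a graph $H$ on $[4]$ write $w(H)=2^{14}\,\pi(H)$.

\begin{lemma}\label{lem:four}
The values of $w$ are those in the last column of Table~\ref{tab:four}.
\end{lemma}

\begin{table}[ht]
\centering
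\begin{tabular}{llc|ll|c}
$H$ & edges & copies on $[4]$ & $H+34$ & $w(H)+w(H+34)$ & $w(H)$\\ \hline
$K_4$     & all              & 1  &         &                                & 126\\
$K_4^-$   & $12,13,14,23,24$ & 6  & $K_4$   & $28\cdot3\cdot3=252$           & 126\\
paw       & $12,13,14,23$    & 12 & $K_4^-$ & $28\cdot3\cdot4=336$           & 210\\
$C_4$     & $13,14,23,24$    & 3  & $K_4^-$ & $35\cdot3\cdot3+7\cdot 7=364$  & 238\\
$K_3$     & $12,13,23$       & 4  & paw     & $28\cdot3\cdot5=420$           & 210\\
$K_{1,3}$ & $12,13,14$       & 4  & paw     & $28\cdot4\cdot4=448$           & 238\\
$P_4$     & $12,13,24$       & 12 & $C_4$   & $28\cdot4\cdot4=448$           & 210\\
$P_3$     & $12,13$          & 12 & $P_4$   & $28\cdot4\cdot5=560$           & 350\\
$2K_2$    & $13,24$          & 3  & $P_4$   & $35\cdot4\cdot4=560$           & 350\\
$K_2$     & $12$             & 6  & $2K_2$  & $28\cdot5\cdot5=700$           & 350\\
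empty     & none             & 1  & $K_2$   & $35\cdot5\cdot5+9\cdot 9=956$  & 606
\end{tabular}
\caption{The eleven graphs on four vertices. Names omit isolated vertices.}
\label{tab:four}
\end{table}

\begin{proof}
Lemma~\ref{lem:core} gives $w(K_4)=2^{14}\cdot28\cdot12\cdot6/64^3=126$. Now suppose that $34$ is not an edge of $H$, and let $d_3$ and $d_4$ be the degrees of $3$ and $4$ in $H$. Then $\pi(H)+\pi(H+34)$ is the probability that $X$ agrees with $H$ on the five pairs other than $34$. We compute it by conditioning on $x_1$ and $x_2$. These labels are adjacent with probability $28/64$, distinct and non-adjacent with probability $35/64$, and equal with probability $1/64$.

If $x_1\ne x_2$, then $12$ vertices of $C$ are adjacent to both, $16$ only to $x_1$, $16$ only to $x_2$, and $20$ to neither. Hence the vertex $3$ has a prescribed $X$-neighborhood of size $d$ in $\{1,2\}$ with probability $(5-d)/16$. If $x_1=x_2$, this probability is $b_d/16$, where $(b_0,b_1,b_2)=(9,0,7)$. The same holds independently for the vertex $4$. Since $2^{14}=64\cdot16\cdot16$, we get
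\[
w(H)+w(H+34)=
\begin{cases}
28\,(5-d_3)(5-d_4) & \text{if } 12\in E(H),\\
35\,(5-d_3)(5-d_4)+b_{d_3}b_{d_4} & \text{otherwise.}
\end{cases}
\]
Each row of the table now follows from an earlier one by a subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The layers split $[4]$ into parts of sizes $4$, $3+1$, $2+2$, or $2+1+1$, with probabilities $1/27$, $8/27$, $6/27$, and $12/27$. Accordingly, $L$ is $K_4$, $K_3$, $2K_2$, or $K_2$, and $\overline L$ is empty, $K_{1,3}$, $C_4$, or $K_4^-$. In the first case $\overline L+F$ runs through all graphs on $[4]$. In the other cases, adding the edges of $F$ one at a time follows the chain $K_{1,3}$, paw, $K_4^-$, $K_4$ or the chain $C_4$, $K_4^-$, $K_4$. By Lemma~\ref{lem:four}, the two terms inside the expectation in~\eqref{eq:m}, multiplied by $2^{14}$, are as follows.
\[
\begin{array}{l|c|l|l}
\text{parts} & \text{weight} & \text{clique} & \text{independent set}\\ \hline
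4     & 1  & 126(1-p)^6 & 606+2100p+5250p^2+4312p^3\\
      &    &            & \qquad{}+3234p^4+756p^5+126p^6\\
3+1   & 8  & 210(1-p)^3 & 238+630p+378p^2+126p^3\\
2+2   & 6  & 350(1-p)^2 & 238+252p+126p^2\\
2+1+1 & 12 & 350(1-p)   & 126+126p
\end{array}
\]
The weighted sums of the last two columns are
\begin{align*}
&8106-14196p+9030p^2-4200p^3+1890p^4-756p^5+126p^6,\\
&5450+10164p+9030p^2+5320p^3+3234p^4+756p^5+126p^6,
\end{align*}
and therefore
\begin{equation}\label{eq:poly}
27\cdot2^{14}\,m_4(p)=13556-4032p+18060p^2+1120p^3+5124p^4+252p^6 .
\end{equation}
At $p=1/9$ the right-hand side is less than
\[
13556-448+222.97+1.54+0.79+0.01=13333.31<40000/3 .
\]
Lemma~\ref{lem:expectation} gives $c_4<40000/(81\cdot2^{14})=(5/12)^4=0.0301408\ldots$, as claimed.
\end{proof}

\subsection{Subsets of size five -- Theorem~\ref{thm:five}}\label{sec:five}

For a graph $H$ on $[5]$ write $u(H)=2^{18}\,\pi(H)$. Let $\nu(H)$ be the number of even subsets of $[5]$ that span an odd number of edges, that is
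\[
\nu(H)=e(H)+\big|\{i\in[5]: \deg_H(i)\not\equiv e(H) \pmod 2\}\big| .
\]

\begin{lemma}\label{lem:five}
We have $u(H)=u_0=1534$ if $H$ is empty, and $u(H)=u_*=322$ if $H$ is $K_{1,4}$ or $K_{2,3}$. In all other cases $u(H)=u_{\nu(H)}$, where
\[
(u_4,u_6,u_8,u_{10},u_{12})=(560,\,315,\,210,\,105,\,84).
\]
\end{lemma}

\begin{proof}
We first show that $u$ is constant on each of these seven classes of graphs. The function $Q(x)=|x|/2 \bmod 2$ is well defined on $V$ and satisfies $Q(x+y)\equiv Q(x)+Q(y)+|x\cap y|$. It is thus a quadratic form over $\FF_2$, and $x,y$ are adjacent in $C$ exactly if $Q(x+y)=1$. Let $W\cong\FF_2^4$ be the space of even subsets of $[5]$. The labels define a uniformly random linear map $\varphi\colon W\to V$ by $\varphi(A)=\sum_{i\in A}x_i$. As $|A|$ is even,
\[
Q(\varphi(A))\equiv\sum_{\{i,j\}\subseteq A}Q(x_i+x_j)\equiv e(X[A]) \pmod 2 .
\]
Hence $X=H$ if and only if $Q\circ\varphi$ equals the quadratic form $q_H(A)=e(H[A])\bmod 2$. Composing $\varphi$ with an automorphism of $W$ preserves its distribution, so $u(H)$ depends only on the equivalence class of $q_H$.

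By the classification of quadratic forms in characteristic two, see~\cite[Section~6.2]{LN}, every quadratic form on $\FF_2^4$ is equivalent under a linear change of variables to one of
\[
0,\quad y_1^2,\quad y_1y_2,\quad y_1y_2+y_3y_4,\quad y_1y_2+y_3^2,\quad y_1y_2+y_3^2+y_3y_4+y_4^2,\quad y_1^2+y_1y_2+y_2^2 .
\]
These take the value $1$ at $0$, $8$, $4$, $6$, $8$, $10$, and $12$ points, respectively. The second class consists of the $15$ non-zero linear forms $A\mapsto|A\cap S|\bmod 2$, and such a form belongs to the complete bipartite graph with parts $S$ and $[5]\setminus S$. The other six classes are distinguished by $\nu$. This proves that $u$ is constant on each class in the statement.

It remains to find the values. The six common neighbors of a triangle, listed in the proof of Lemma~\ref{lem:core}, induce a $K_5$ and an isolated vertex. Thus $20$ of their $36$ ordered pairs are adjacent, and
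\[
u_{10}=u(K_5)=28\cdot12\cdot20/64=105,\qquad u_{12}=u(K_5^-)=28\cdot12\cdot16/64=84 .
\]
Summing $u$ over the $16$ ways to attach a fifth vertex to a graph $H'$ on $[4]$ gives $16\,w(H')$. We list the classes of these extensions by the degree of the new vertex, with exponents denoting multiplicities.
\[
\begin{array}{l|ccccc|l}
H' & 0&1&2&3&4 & \text{equation}\\ \hline
K_4          & 10 & 8^4 & 10^6     & 12^4 & 10 & 4u_8+8u_{10}+4u_{12}=16\cdot126\\
K_3          & 8  & 6^4 & 8^6      & 10^4 & 8  & 4u_6+8u_8+4u_{10}=16\cdot210\\
2K_2         & 6  & 4^4 & 6^6      & 8^4  & 6  & 4u_4+8u_6+4u_8=16\cdot350\\
C_4          & 4  & 8^4 & 8^4,\,{*}^2 & 8^4  & 12 & 2u_*+u_4+12u_8+u_{12}=16\cdot238\\
\text{empty} & 0  & 4^4 & 4^6      & 4^4  & {*}  & u_0+14u_4+u_*=16\cdot606
\end{array}
\]
From top to bottom, the equations give the stated values of $u_8$, $u_6$, $u_4$, $u_*$, and $u_0$.
\end{proof}

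\begin{proof}[Proof of Theorem~\ref{thm:five}]
Lemma~\ref{lem:five} gives the following table, in which the weight is $81$ times the probability that the layers split $[5]$ into parts of the given sizes.
\[
\begin{array}{l|c|c|c|c|c}
\text{parts} & \text{weight} & e(L) & u(L) & u(\overline L) & \sum_{f\in E(L)}u(\overline L+f)\\ \hline
5     & 1  & 10 & u_{10} & u_0    & 10u_4=5600\\
4+1   & 10 & 6  & u_{10} & u_*    & 6u_8=1260\\
3+2   & 20 & 4  & u_6    & u_*    & 3u_8+u_{12}=714\\
3+1+1 & 20 & 3  & u_8    & u_{12} & 3u_{10}=315\\
2+2+1 & 30 & 2  & u_6    & u_{12} & 2u_{12}=168
\end{array}
\]
Set $p=1/40$. Since $(1-p)^k\le1-kp+\binom k2p^2$, cliques contribute at most
\[
21105-64050p+80325p^2
\]
to $81\cdot2^{18}\,m_5(p)$. For independent sets, the terms of~\eqref{eq:m} with $|F|\le1$ contribute $15394+43820p$. In the remaining terms $u(\overline L+F)\le560$, and for $2\le k\le10$ we have
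\[
\sum_{j\ge2}\binom kjp^j\le\binom k2p^2(1+p)^{k-2}\le\binom k2\frac{p^2}{1-8p}=\frac54\binom k2p^2 .
\]
The weighted sum of $\binom{e(L)}2$ is $405$, so these terms contribute at most $560\cdot405\cdot\frac54\,p^2=283500p^2$. Altogether
\[
81\cdot2^{18}\,m_5(p)\le36499-20230p+363825p^2<36221,
\]
and the theorem follows from Lemma~\ref{lem:expectation}.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{The role of the deletions}

At $p=0$ the construction has edge density $100/192$, and it has more cliques than independent sets of size four in the ratio $8106:5450$. The deletions exploit this imbalance. In the units of~\eqref{eq:poly}, they initially destroy cliques at rate $14196$ and create independent sets only at rate $10164$.

The case $p=0$ also offers an independent check of our count. Equation~\eqref{eq:poly} gives $192^3\,m_4(0)=216896$, which agrees with the value $P_{192}(1,1)$ of the polynomial in~\cite[Proposition~18]{EF}.

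\subsection{Other deletion rules and larger cliques}

Optimizing $p$ in~\eqref{eq:poly} lowers $m_4(1/9)$ by less than $10^{-7}$, so uniform deletion does not reach the bound of~\cite{EF}. It does account for all but about $2\cdot10^{-6}$ of the improvement of roughly $146\cdot10^{-6}$ between~\cite{EL} and~\cite{EF}. It would be interesting to know whether a different core graph or arrangement of layers does better with a uniform rule.

The reduction to quadratic forms in Lemma~\ref{lem:five} applies to every $t$. This suggests asking whether random deletions also improve the known upper bounds on $c_t$ for large $t$, where a direct search is out of reach.

\end{document}
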